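\documentclass[12pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Finite rank vector bundles on Kac--Moody flag ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analog of the Barth--Van de Ven--Tyurin Theorem for the flag ind-varieties of all infinite dimensional Kac--Moody groups with indecomposable symmetrizable Cartan matrix. A finite rank vector bundle on $G/B$ is an iterated extension of line bundles if and only if it has only finitely many splitting types on lines. On $G/P$, with $P$ of finite type, the same condition characterizes the iterated extensions of irreducible homogeneous bundles. This describes in particular all uniform bundles and all globally generated bundles on these ind-varieties, including the affine grassmannians. The main geometric step shows that zero sets of sections, and more general subsets of finite codimension, contain translates of arbitrarily large Schubert varieties.

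2020 AMS Subject Classification: Primary 14J60, 14M15, Secondary 20G44.
\end{abstract}

\section{Introduction}

Every finite rank vector bundle on $\PP^\infty$ is a direct sum of line bundles. This is due to W.~Barth and A.~Van de Ven \cite{BV} in rank two, and to A.~Tyurin \cite{T} and E.~Sato \cite{S1} in general. Sato also treated infinite grassmannians \cite{S2}. J.~Donin and I.~Penkov \cite{DP} viewed these results as statements about homogeneous ind-spaces $G/P$. They extended them to further inductive limits of grassmannians, and asked whether vector bundles on such limits must be homogeneous. This program was continued by Penkov and A.~Tikhomirov \cite{PT1}, \cite{PT2}.

The homogeneous ind-spaces in these works are limits of finite dimensional flag varieties. The general splitting theorem of \cite{PT2} requires that the lines through a point form a union of copies of $\PP^\infty$. The other principal class of homogeneous ind-spaces, the flag ind-varieties of loop groups and of general Kac--Moody groups, has no such structure. They are unions of singular Schubert varieties, and only finitely many lines pass through a point of $G/B$. Line bundles on them are well understood through the work of S.~Kumar and O.~Mathieu, see \cite{Ku}, \cite{M}. We know of no classification in higher rank.

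Let $G$ be a simply connected complex Kac--Moody group whose Cartan matrix is indecomposable, symmetrizable, and not of finite type. Let $P\supset B$ be a parabolic subgroup with finite dimensional Levi factor. A {\em line} in $G/P$ is a translate of a one-dimensional Schubert variety. If $E|_l\simeq\oplus_j\OO(d_j)$ on a line $l$, with $d_1\geq...\geq d_{\rk E}$, we put $D(E|_l)=d_1-d_{\rk E}$, as in \cite{DP}. Our main result is the following.

\begin{thm}\label{main}
For a finite rank vector bundle $E$ on $G/P$ the following are equivalent.

a) The numbers $D(E|_l)$ are bounded as $l$ runs over all lines.

b) Some twist of $E$ by a line bundle is globally generated.

c) $E$ has a filtration by subbundles whose successive quotients are irreducible homogeneous bundles.

\noindent For $P=B$, condition c) says that $E$ is an iterated extension of line bundles.
\end{thm}

Thus an inequality on lines forces the bundle to be built from representations of the Levi factor. The theorem applies to all uniform bundles, and to the pull-back of the rank $k$ tautological bundle under any morphism $G/P\to G(k,\infty)$. The filtration cannot be omitted, as $E$ itself need not be homogeneous (Section \ref{sP}). In small rank we obtain a splitting theorem.

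\begin{cor}\label{split}
Let $P$ be maximal, and let $d$ be the least dimension of a non-trivial representation of the semisimple part of its Levi factor. A bundle of rank less than $d$ on $G/P$ which satisfies a) is a direct sum of line bundles. For the affine grassmannian of $E_8$ this covers all ranks up to $247$.
\end{cor}

On $\PP^\infty$ condition a) is automatic. We do not prove that it is automatic here, see Section \ref{sC}.

The proof has two parts. In Section \ref{sL} we show that $E$ is filtered by line bundles on suitable translates of arbitrarily large Schubert varieties. As in \cite{T} and \cite{S1}, we pass to the lines with extremal splitting type. The new point is that the resulting loci still contain lines of every type; this is where infinite dimensionality enters. In Sections \ref{sI} and \ref{sA} we produce a global subbundle. In indefinite type we use a $\C^*$-equivariant versal deformation, in the spirit of \cite{Pi}, on which the obstructions vanish for reasons of degree. In affine type we use an analog of the fact that non-zero sections of numerically flat bundles have no zeros, cf. \cite{DPS}.

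\section{Preliminary results}

\subsection{Notation}

We work over $\C$. A vector bundle on an ind-variety is a compatible system of algebraic bundles of finite rank. Closed subsets carry the reduced structure. Our references are \cite{Ka} and \cite{Ku}.

Let $\alpha_i$, $\alpha_i^\vee$ be the simple roots and coroots, and $Q_+=\oplus\Z_{\geq0}\alpha_i$. Let $T\subset B$ be the torus with cocharacter lattice $\oplus\Z\alpha_i^\vee$. Its character lattice $\Lambda$ has the basis of fundamental weights $\omega_i$. We put $\rho=\sum\omega_i$ and $s_i\cdot\lambda=s_i(\lambda+\rho)-\rho$. For dominant $\lambda$, $V(\lambda)$ is the irreducible module of highest weight $\lambda$. By \cite[Theorem 4.3]{Ka} we can fix $c=\sum c_i\alpha_i^\vee$, with positive integers $c_i$, such that all $\la\alpha_i,c\ra$ are negative (indefinite type) or all are zero (affine type). Set $\deg\lambda=\la\lambda,c\ra$.

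Let $X=G/B$, with base point $x_0$. It is the union of the Schubert varieties $X_w$, which form a directed system. We write $\partial X_w$ for the complement of the open cell. The {\em $i$-lines} are the fibers of the $\PP^1$-bundle $\pi_i:X\to G/P_i$, where $P_i$ is a minimal parabolic subgroup. The line bundle $L_\lambda=G\times^B\C_{-\lambda}$ has degree $\la\lambda,\alpha_i^\vee\ra$ on $i$-lines, and $L_{\alpha_i}$ is the relative tangent bundle of $\pi_i$. For a bundle $F$ on $X$ we have $H^q(X,F)=\varprojlim H^q(X_w,F)$; the Mittag-Leffler condition holds since the terms are finite dimensional. ``For large $w$'' means: for all $w$ which dominate every element of length at most $m$, for some $m$.

\subsection{Schubert varieties}

We use the following known facts, see \cite[Chapters 7, 8, 12]{Ku} and \cite{M}. For the last assertion of (S1) see also \cite{KS}.

(S1) Schubert varieties are normal and have rational singularities. A reduced word for $w$ gives the Bott--Samelson resolution $\theta:Z_w\to X_w$, a tower of $\PP^1$-bundles with sections. It satisfies $\omega_{Z_w}\simeq\OO(-\partial Z_w)\ot\theta^*L_{-\rho}$, where $\partial Z_w$ is the reduced preimage of $\partial X_w$. Scheme-theoretic intersections of unions of Schubert varieties are reduced.

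(S2) $L_\lambda|_{X_w}$ has a rational section with divisor $\sum\la\lambda,\beta^\vee\ra X_{ws_\beta}$. The sum is over the positive real roots $\beta$ with $\ell(ws_\beta)=\ell(w)-1$.

(S3) For dominant $\lambda$, $L_\lambda$ is globally generated, $H^0(X,L_\lambda)=V(\lambda)^*$, and the higher cohomology vanishes. For regular dominant $\lambda$, $X$ embeds into $\PP(V(\lambda))$.

(S4) If the Poincar\'e polynomial of $X_w$ is palindromic, $X_w$ is a rational homology manifold.

A bundle on $X_w$ which is trivial on all lines is trivial. Indeed, its pull-back to $Z_w$ is trivial by induction on the tower, and $\theta_*\OO=\OO$. The same statement follows for $X$. In particular $\Pic X=\Lambda$.

\begin{lemma}\label{bwb}
If $H^0(X,L_\mu)\neq0$, then $\mu$ is dominant. If $H^1(X,L_\mu)\neq0$, then $\mu=s_i\cdot\lambda$ with $\lambda$ dominant, and $H^1(X,L_\mu)\simeq V(\lambda)^*$.
\end{lemma}

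\begin{proof}
If $\la\mu,\alpha_i^\vee\ra<0$, then $\pi_{i*}L_\mu=0$ and $R^1\pi_{i*}L_\mu\simeq\pi_{i*}L_{s_i\cdot\mu}$. Now use (S3).
\end{proof}

\subsection{Bounded bundles and subsets of finite codimension}

Let $Z\subset X$ be closed. We call a bundle $F$ on $Z$ {\em bounded} if, for each $i$, $d_1(F|_l)$ is bounded above on each connected component of the family of $i$-lines $l\subset Z$. The degree is constant on such a component, so only finitely many splitting types occur on it. Boundedness is preserved by restriction, duals, tensor products, subbundles, quotients and extensions. For $Z=X$ it is condition a).

\begin{lemma}\label{dirim}
Let $Z$ be a connected closed union of $i$-lines, and let $F$ be bounded on $Z$. Then $\pi_i^*R\pi_{i*}F$ is represented by a map $\ff:V^0\to V^1$ of bounded bundles on $Z$, pulled back from $\pi_i(Z)$.
\end{lemma}

\begin{proof}
Put $L=L_{N\omega_i}$ and $M=(\pi_i^*\pi_{i*}L)^*\ot L$. Evaluation gives an exact sequence of homogeneous bundles $0\to\OO\to M\to M'\to0$. They are filtered by powers of $L_{\alpha_i}$, and on an $i$-line they are sums of copies of $\OO(N)$ and of $\OO(N+1)$ respectively. For large $N$ take $V^0=\pi_i^*\pi_{i*}(F\ot M)$ and $V^1=\pi_i^*\pi_{i*}(F\ot M')$. The bundle $V^0$ is a subbundle of a bundle of jets of $F\ot M$ along the $i$-lines. This jet bundle is filtered by twists of $F\ot M$, so $V^0$ is bounded. The same applies to $V^1$.
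\end{proof}

We say that a closed set $Z$ has {\em codimension at most $n$} if each $Z\cap X_w$ is locally the zero set of $n$ functions on $X_w$. This property is invariant under translations.

\begin{lemma}\label{meet}
A non-empty closed set of codimension at most $n$ meets some $X_v$ with $\ell(v)\leq n$.
\end{lemma}

\begin{proof}
Take $v$ minimal with $Z\cap X_v\neq\emptyset$. This intersection is projective and lies in the open cell, so it is finite. Hence $\dim X_v\leq n$.
\end{proof}

\subsection{Estimates for line bundles}

We grade $T$-modules by giving the weight $-\nu$ the degree $\deg\nu$. In indefinite type $V(\lambda)^*$ then lives in non-negative degrees.

\begin{propn}\label{est}
Let $\mu\in\Lambda$ and $q\leq1$.

a) In indefinite type, for every $N$ the map $H^q(X,L_\mu)\to H^q(X_w,L_\mu)$ is bijective in degrees $\leq N$ for large $w$.

b) In affine type, if $\deg\mu<0$ then $H^q(X_w,L_\mu)=0$ for large $w$.

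c) For the loop group of $SL_2$, if $\deg\mu=0$ then $h^0(X_w,L_\mu)$ is bounded as $X_w$ runs over the $SL_2(\C[[t]])$-stable Schubert varieties.
\end{propn}

\begin{proof}
Let $I_v$ be the ideal of $\partial X_v$ in $X_v$. By (S1), if we adjoin one cell at a time to a union of Schubert varieties, the kernels of the restriction maps on structure sheaves are the $I_v$. By (S1) and the Grauert--Riemenschneider theorem, $R\theta_*\OO(-\partial Z_v)=I_v$. So $H^*(X_v,L_\mu\ot I_v)$ is computed by applying to $\C_{-\mu}$ the functors $V\mapsto R\Gamma(P_i/B,(P_i\times^BV)(-x_0))$, one for each letter of a reduced word for $v$.

Lift $\mu$ to the dual of the full Cartan subalgebra, where the $\alpha_i$ are linearly independent. Each weight of $H^j(X_v,L_\mu\ot I_v)$ has the form $-\nu$, where $\nu$ is reached from $\mu$ in $\ell(v)$ steps of the following two kinds, exactly $j$ of them ascending:
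\begin{align*}
\text{descending:}\quad&\nu\mapsto\nu-k\alpha_i,\qquad 1\leq k\leq\la\nu,\alpha_i^\vee\ra,\\
\text{ascending:}\quad&\nu\mapsto\nu+k\alpha_i,\qquad 0\leq k<-\la\nu,\alpha_i^\vee\ra.
\end{align*}
Use the invariant form with $(\alpha_i,\alpha_i)>0$. No step increases $(\nu,\nu)$ or $(\nu+\rho,\nu+\rho)$, and a descending step lowers the latter by at least $(\alpha_i,\alpha_i)$. Hence, for $j\leq2$, a given $\nu$ occurs only for bounded $\ell(v)$.

We claim that for $j\leq2$ all these $\nu$ lie in finitely many sets $\mu'-Q_+$, with $\mu'\in\mu+Q_+$. For dominant $\lambda$ let $\Gamma_\lambda\subset Q_+$ be the set of $\gamma$ such that $\lambda-\gamma$ is a weight of $V(\lambda)$. This set grows when a dominant weight is added to $\lambda$. Choose $\lambda$ with $\lambda-\mu$ dominant. By the properties of $\alpha_i$-strings in $V(\lambda)$, descending steps preserve $\mu-\Gamma_\lambda$. An ascending step takes this set into the union of the sets $\mu+k\alpha_i-\Gamma_\lambda$ with $0\leq k\leq\la\lambda-\mu,\alpha_i^\vee\ra$. Enlarging $\lambda$ and repeating, we obtain the claim.

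a) As $\deg\alpha_i<0$, only finitely many such $\nu$ have degree $\leq N$. So for long $v$ and $j\leq2$, $H^j(X_v,L_\mu\ot I_v)$ vanishes in degrees $\leq N$. This gives a).

b) Write $\nu=\mu'-a\delta-\bar\gamma$, where $\delta$ is the null root, $a\geq0$, and $\bar\gamma$ lies in a fixed positive definite complement of $\delta$ in the real span of the roots. Since $(\mu',\delta)<0$, the inequality $(\nu,\nu)\leq(\mu,\mu)$ bounds $a$ and $\bar\gamma$. So $H^j(X_v,L_\mu\ot I_v)=0$ for long $v$ and $j\leq2$. Thus $H^q(X_w,L_\mu)=H^q(X,L_\mu)$ for large $w$, and this vanishes by Lemma \ref{bwb}.

c) Put $n=|\la\mu,\alpha_1^\vee\ra|$. By $(\nu,\nu)\leq(\mu,\mu)$, the $\mathfrak{sl}_2$-weights of the $\mathfrak{sl}_2[t]$-module $H^0(X_w,L_\mu)^*$ lie in $[-n,n]$. The orbit of $wx_0$ is dense, so the module is generated by evaluation at $wx_0$. This vector has weight $\pm n$, and is killed by $h\ot t\C[t]$ for diagonal $h$. Every finite dimensional module with such an extremal generator is a quotient of the local Weyl module of highest weight $n$, which is finite dimensional \cite{CP}.
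\end{proof}

\section{Lines on subsets of finite codimension}\label{sL}

\subsection{Groups of rank two}\label{ss2}

In this subsection $\alpha_1=2\omega_1-a\omega_2$ and $\alpha_2=2\omega_2-b\omega_1$, with $a,b>0$ and $ab\geq4$. In each dimension $m\geq1$ there are two Schubert varieties: $Y_m$, which is a union of $1$-lines, and $Y'_m$, which is a union of $2$-lines. They are rational homology manifolds by (S4). For $m\geq2$, both have boundary $Y_{m-1}\cup Y'_{m-1}$. The two components are $\Q$-Cartier divisors, because the two coroots in (S2) are linearly independent.

Put $\alpha=c_1(L_{\alpha_1})$ and $h=c_1(L_{\omega_2})$. The variety $\pi_1(Y_m)$ has one cell in each dimension, and $h$ is ample on it. Therefore
\begin{equation}\label{ring}
H^*(Y_m,\Q)=\Q[h,\alpha]/(h^m,\ \alpha^2-\kappa h^2),\qquad \kappa=ab(ab-4)/b^2.
\end{equation}
To find $\kappa$, note that on the ruled surface $Y'_2$ we have $\omega_1^2=0$, $\omega_1\omega_2=1$ and $\alpha_2^2=0$, whence $h^2=b$ and $\alpha^2=a(ab-4)$. As $ab(ab-4)=(ab-2)^2-4$, the number $\kappa$ is either zero or not a square in $\Q$.

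\begin{lemma}\label{sign}
Let $U\subset X$ be an irreducible projective variety of dimension $d>0$ on which $\pi_1$ is finite. If the smallest Schubert variety containing $U$ is some $Y_m$, then $\alpha h^{d-1}\cdot U>0$. If it is some $Y'_m$, then $\alpha h^{d-1}\cdot U<0$.
\end{lemma}

\begin{proof}
Write $ab=4\cosh^2\vartheta$. The positive real roots form two sequences, $\alpha_1,s_1\alpha_2,...$ and $\alpha_2,s_2\alpha_1,...$. After normalizing roots to length one, their scalar products with $\alpha_1$ have the form $\cosh k\vartheta$ in the first sequence and $-\cosh k\vartheta$ in the second. The roots in (S2) belong to the first sequence for $Y_m$ and to the second for $Y'_m$. So $L_{\alpha_1}|_{Y_m}$ and $L_{-\alpha_1}|_{Y'_m}$ have sections vanishing exactly on the boundary. The variety $U$ meets both the open cell and its boundary, and $h$ is ample on $U$.
\end{proof}

\subsection{Existence of lines}

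We return to arbitrary $G$.

\begin{lemma}\label{sub}
For each $i$, $X$ contains a copy $X'\ni x_0$ of one of the ind-varieties of Subsection \ref{ss2}, whose $1$-lines are $i$-lines of $X$. In affine type we can take $a=b=2$.
\end{lemma}

\begin{proof}
We look for a positive real root $\beta$ such that $\beta-\alpha_i$ is not a root, $(\alpha_i,\beta)<0$, and $(\alpha_i,\beta)^2\geq(\alpha_i,\alpha_i)(\beta,\beta)$. In affine type $X_N^{(r)}$, the real roots are stable under translation by $r\delta$, and $\beta=r\delta-\alpha_i$ works.

In general, the Weyl orbit of $\alpha_i$ is infinite and spans the same space as the roots. If the scalar products within the orbit are bounded, the orbit is finite modulo the radical, so two of its elements differ by a vector in the radical. Bounded or not, the orbit therefore contains $\gamma\neq\pm\alpha_i$ with $|(\alpha_i,\gamma)|\geq(\alpha_i,\alpha_i)$. Using $-1$ and $s_i$, we can assume $\gamma>0$ and $(\alpha_i,\gamma)<0$. Let $\beta$ be the lowest root in the $\alpha_i$-string through $\gamma$. It is positive. It is real, since $(\beta,\beta)\geq(\gamma,\gamma)>0$. The pairs $\alpha_i,\beta$ and $\alpha_i,\gamma$ have the same Gram determinant, so $\beta$ is as required.

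The root vectors of $\pm\alpha_i,\pm\beta$ satisfy the Chevalley--Serre relations for a matrix as in Subsection \ref{ss2}. They therefore make $V(\rho)$ an integrable module over the corresponding rank two algebra. The highest vector generates an irreducible submodule with regular dominant highest weight. Take for $X'$ the orbit of $x_0\in\PP(V(\rho))$ under the two subgroups $SL_2$, and apply (S3).
\end{proof}

\begin{propn}\label{key}
Let $Y$ be a connected closed union of $i$-lines, and let $s$ be a section of a bounded bundle $F$ on $Y$. Let $J\subset Y$ be a non-empty closed set of finite codimension in $X$, with $s|_J=0$. Then $s$ vanishes identically on some $i$-line which meets $J$.
\end{propn}

\begin{proof}
Assume the contrary. Choose $N$ such that $F^*\ot\OO(N)$ is globally generated on all $i$-lines in $Y$. Pairing with $s$ gives, locally on $J$, a morphism from $J$ to the space of non-zero linear maps $\C^M\to H^0(\PP^1,\OO(N))$, for a fixed $M$. The common zeros of the $M$ binary forms attached to $x$ are the zeros of $s$ on the $i$-line through $x$.

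Replace $J$ by the locus where the greatest common divisor of these forms has maximal degree. Then replace it by the locus where the number $e$ of distinct roots of this divisor is minimal. Each locus is the preimage of a fixed closed subset, so the new $J$ is again non-empty, closed and of finite codimension, say at most $n$. The zeros now form an unramified covering
$$\hat J=\{(x,y):\ x\in J,\ \pi_i(y)=\pi_i(x),\ s(y)=0\}\longrightarrow J$$
of degree $e$. In particular, the subset $\{y\neq x\}$ is closed in $\hat J$.

After a translation $x_0\in J$. By Lemma \ref{sub} we may intersect with $X'$, so we assume that $G$ has rank two and $i=1$. The map $\pi_1$ is finite on $J$. Every component of $J\cap Y_m$ has codimension at most $n$ in $Y_m$.

{\em Case $e=1$.} Then $\pi_1$ is injective on $J$. Let $m>2n+1$, and let $U$ be a component of $J\cap Y_m$, of codimension $j$; note that $j\geq1$. By (\ref{ring}) its class is $\gamma=h^{j-1}(\gamma_0h+\gamma_1\alpha)$ with $\gamma_0,\gamma_1\in\Q$. A hermitian metric defines an antipodal map $\iota$ on the fibers of the $\PP^1$-bundle $Y_m$, with $\iota^*h=h$ and $\iota^*\alpha=-\alpha$. The class $\gamma$ is supported on $U$, and $U\cap\iota(U)=\emptyset$. Therefore
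$$0=\gamma\cdot\iota^*\gamma=(\gamma_0^2-\kappa\gamma_1^2)h^{2j}.$$
Here $h^{2j}\neq0$, and $\kappa$ is zero or a non-square. Hence $\gamma_0=0$, and $\alpha h^{m-j-1}\gamma=\gamma_1\kappa h^m=0$. This contradicts Lemma \ref{sign}.

{\em Case $e\geq2$.} Put $d(m)=\dim(J\cap Y_m)=\dim(\pi_1(J)\cap\pi_1(Y_m))$, so that $d(m)\geq m-n$. Let $m\geq n+2$, and take a component of $J\cap Y_m$ of dimension $d(m)$. Choose an irreducible component of $\{y\neq x\}\subset\hat J$ over it which dominates it. Its two maps to $Y_m$ are disjoint sections of one $\PP^1$-bundle, so they pull $\alpha$ back to opposite classes. By Lemma \ref{sign}, one of the two images, call it $U$, has some $Y'_k$ with $k<m$ as its smallest Schubert variety.

The set $U\cap\partial Y'_k$ is projective of dimension $d(m)-1>0$, so it does not lie in the open cell of $Y'_{k-1}$. Thus $U$ meets the $\Q$-Cartier divisor $Y_{k-1}$, necessarily in dimension $d(m)-1$. As $\pi_1$ is finite on $U$ and $\pi_1(U)\subset\pi_1(J)$, we get
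$$d(m-2)\geq d(k-1)\geq d(m)-1.$$
So $d(m)\leq m/2+{\rm const}$, which contradicts $d(m)\geq m-n$.
\end{proof}

Call $Z$ {\em admissible} if there is a chain $X=Z_0\supset Z_1\supset...\supset Z_m=Z$ in which $Z_k$ is the zero set of a section of a bounded bundle on $Z_{k-1}$. An admissible set has finite codimension. Its connected components are admissible, since they are zero sets of idempotent functions.

\begin{cor}\label{contain}
A non-empty admissible set $Z$ contains, for each $i$, a non-empty connected admissible union of $i$-lines. It also contains a translate of every $X_w$.
\end{cor}

\begin{proof}
Suppose $Y\subset Z_{k-1}$ is a connected admissible union of $i$-lines which meets $Z$; for $k=1$ take $Y=X$. Let $s$ define $Z_k$. The $i$-lines of $Y$ on which $s$ vanishes fill the zero set of a section of the bundle $V^0$ of Lemma \ref{dirim}. By Proposition \ref{key} with $J=Y\cap Z$, this admissible set meets $Z$. Replace $Y$ by a component of it which meets $Z$, and continue. This proves the first claim.

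If $w=s_{i_1}...s_{i_m}$ is reduced, choose non-empty admissible sets $Z\supset U_m\supset...\supset U_1$ such that $U_k$ is a union of $i_k$-lines. If $gx_0\in U_1$, then $gX_w=gP_{i_1}...P_{i_m}x_0\subset Z$.
\end{proof}

\subsection{Comparison with direct sums of line bundles}

\begin{thm}\label{wts}
Let $F$ be a bounded bundle of rank $r$ on $X$. There are $\mu_1,...,\mu_r\in\Lambda$ such that, for each $w$ and some $g\in G$ depending on $w$, the bundle $g^*F|_{X_w}$ has a filtration with quotients $L_{\mu_1},...,L_{\mu_r}$.
\end{thm}

We call $\mu_1,...,\mu_r$ a {\em system of weights} of $F$. It determines systems of weights of all bundles obtained from $F$ by tensor operations.

\begin{proof}
We prove the following by induction on $r$. If $F$ is bounded on a non-empty admissible set $Z$, then on some non-empty admissible subset it has a filtration by subbundles, each quotient of which is trivial on all lines after a twist by some $L_\lambda$.

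Take the indices $i$ one at a time. Shrink $Z$ to a connected union of $i$-lines. Only finitely many splitting types occur on them. For each $k$ in a sufficiently large finite range, apply Lemma \ref{dirim} to $F\ot L_{k\omega_i}$, and shrink $Z$ to the locus where $\ff$ has minimal rank. This locus is admissible, being the zero set of an exterior power of $\ff$. Now $F$ has the same splitting type on all $i$-lines of $Z$.

If $d_1>d_r$, the summands $\OO(d_1)$ form a proper subbundle of $F$ on $Z$. We apply the induction hypothesis to it, and then to the quotient. If $d_1=d_r$, we go on to the next $i$. If this happens for all $i$, a twist of $F$ is trivial on all remaining lines. The statement follows.

By Corollary \ref{contain}, the final admissible set contains a translate of each $X_w$. On it every quotient is a direct sum of copies of the corresponding line bundle.
\end{proof}

The next proposition passes from special translates to all translates.

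\begin{propn}\label{spread}
Let $F$ be bounded on $X$, with weights $\mu_j$, and put $F_0=\oplus L_{\mu_j}$. Fix $w$. The bundles $g^*F|_{X_w}$, $g\in G$, form a bounded family. They have every property $\mathcal P$ of bundles on $X_w$ which is invariant under isomorphisms and under $B$, is constructible in families, and holds in a neighborhood of $F_0|_{X_w}$ in every family.
\end{propn}

\begin{proof}
We begin with an observation.

$(*)$ {\em Let $Z$ be a closed set of finite codimension which contains no point $gx_0$ such that $g^*F|_{X_w}$ is filtered by the $L_{\mu_j}$. Then $Z=\emptyset$.}

Indeed, let the codimension be at most $n$. Choose $u$ such that $g'X_w\subset X_u$ whenever $g'x_0\in X_v$ with $\ell(v)\leq n$. Choose $g$ for $u$ as in Theorem \ref{wts}. Then $g^{-1}Z$ misses all these $X_v$, and Lemma \ref{meet} applies.

Next, for any bounded $F'$ on $X$, the numbers $h^q(X_w,g^*F')$ are bounded in $g$. This follows by induction on $\ell(w)$ from Lemma \ref{dirim}: if $w=w's_i>w'$, then (S1) gives $H^*(X_w,g^*F')=H^*(X_{w'},g^*\pi_i^*R\pi_{i*}F')$. These numbers depend only on $x=gx_0$. Near a given $x$, the cohomology is computed by a minimal complex of free modules, whose ranks are the numbers $h^q$ at $x$. Hence the set where $h^q\neq0$ is closed and of finite codimension.

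Let $\OO(1)=L_\rho$, and choose $m$ such that $F_0|_{X_w}$ is $m$-regular. Applying $(*)$ to the sets where $H^q(X_w,g^*F(m-q))\neq0$, $q>0$, we see that all $g^*F|_{X_w}$ are $m$-regular. They have the Hilbert polynomial of $F_0$. Let $\mathcal Q$ be the open part of the Quot scheme which parametrizes $m$-regular bundles $F'$ on $X_w$ with this polynomial, together with a basis of $H^0(F'(m))$.

Let $\Sigma\subset\mathcal Q$ be the closure of the locus where $\mathcal P$ fails. It is invariant under $B$ and under change of basis, and it does not contain $F_0$. A bundle filtered by the $L_{\mu_j}$ specializes to $F_0$, so it does not lie in $\Sigma$ either. The set of $gx_0$ with $g^*F|_{X_w}\in\Sigma$ is locally the preimage of $\Sigma$ under a morphism to $\mathcal Q$. So it is closed and of finite codimension, and it is empty by $(*)$.
\end{proof}

\section{The case of indefinite type}\label{sI}

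\begin{thm}\label{indef}
Let $G$ be of indefinite type, and let $E\neq0$ be bounded on $X$. If $\lambda$ has maximal degree in a system of weights of $E$, then $L_\lambda$ is a subbundle of $E$.
\end{thm}

\begin{proof}
Put $F=E\ot L_{-\lambda}$. Its weights $\mu_j$ have degree $\leq0$. Let $k\geq1$ be the number of those equal to $0$, and let $F_0=\oplus L_{\mu_j}$. As $\deg(s_i\cdot\eta)>0$ for dominant $\eta$, Lemma \ref{bwb} gives $H^0(X,F_0)=\C^k$ and $H^1(X,F_0)=0$. It also shows that $H^1(X,\End F_0)$ lives in non-negative degrees.

Fix $u$, and let $N\geq0$ bound the degrees occurring in $H^*(X_u,F_0)$. By Proposition \ref{est} a) there is $w\geq u$ such that

(i) $H^1(X_w,\End F_0)$ lives in degrees $\geq0$;

(ii) $H^1(X_w,F_0)$ lives in degrees $>N$;

(iii) $H^0(X_w,F_0)$ is the direct sum of $\C^k$ and a subspace living in degrees $>N$.

\noindent Consider the following property $\mathcal P$ of a bundle $F'$ on $X_w$:
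$$\rk\big(H^0(X_w,F')\to H^0(X_u,F')\big)\leq k\leq\rk\big(H^0(X_u,F')\to F'_{x_0}\big).$$
It is constructible and $B$-invariant. We show that it holds near $F_0$.

Let $\mathcal Q$ be as in the proof of Proposition \ref{spread}. The one-parameter subgroup of $T$ which defines the grading acts on $X_w$ and on $H^0(X_w,F_0(m))$. So it acts on $\mathcal Q$ and on the universal bundle, and it fixes a point $o$ representing $F_0$. The tangent space $T_o\mathcal Q$, modulo the tangent space to the orbit of the group $GL$ of changes of basis, is $H^1(X_w,\End F_0)$. In an invariant affine neighborhood of $o$, choose homogeneous functions vanishing at $o$ whose differentials restrict to a basis of the cotangent space of this orbit. They define a slice $S=\Spec R$, and $GL\times S\to\mathcal Q$ is smooth at $(1,o)$. It therefore suffices to check $\mathcal P$ near $o$ in $S$.

The ring $R$ is graded, and the ideal $\mm$ of $o$ satisfies $\mm/\mm^2\simeq H^1(X_w,\End F_0)^*$. By (i), each $R/\mm^j$ lives in degrees $\leq0$. Divide $R$ by $\cap_j\mm^j$, and invert the elements of degree zero outside $\mm$. This does not change the local ring at $o$. Now $R$ is a graded local ring which lives in degrees $\leq0$.

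The derived direct images of the universal bundle from $X_w$ and from $X_u$ are represented by minimal complexes of graded free modules,
$$K_w^q=H^q(X_w,F_0)\ot R,\qquad K_u^q=H^q(X_u,F_0)\ot R.$$
Restriction is represented by a degree preserving chain map $f:K_w\to K_u$. The complex $K_u$ has no non-zero elements of degree $>N$. By (ii) and (iii), $f$ therefore kills $K_w^1$, and it kills a complement of $\C^k\ot R$ in $K_w^0$. Consequently $f(K^0_w)=f(\C^k\ot R)$, and this module consists of cocycles. Evaluation at $x_0$ is split injective on $\C^k\ot R$, because it is injective modulo $\mm$. These statements survive passage to the residue field of any prime of $R_\mm$, and they give $\mathcal P$ there. By constructibility, $\mathcal P$ holds near $o$.

By Proposition \ref{spread}, all $g^*F|_{X_w}$ have property $\mathcal P$. Now let $u$ grow. The first inequality gives $\dim H^0(X,F)\leq k$. The second, together with the Mittag-Leffler condition, shows that $H^0(X,F)$ has an image of dimension at least $k$ in each fiber $F_{gx_0}$. Thus $H^0(X,F)\ot\OO_X$ is a subbundle of $F$ of rank $k$.
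\end{proof}

\section{The case of affine type}\label{sA}

Here the roots have degree zero, and we argue differently.

\begin{lemma}\label{nozero}
Let $G$ be of affine type, and let $F$ be bounded on $X$, with weights of degree $\leq0$. Then a non-zero section $s$ of $F$ has no zeros.
\end{lemma}

\begin{proof}
Suppose $s$ has a zero. Any two points are joined by a chain of lines, so there is a line $l$ such that $s|_l$ is non-zero and has a zero. After a translation, $l\subset X'$, where $X'$ is the flag ind-variety of the loop group of $SL_2$ given by Lemma \ref{sub}. The lines of $X'$ are translates of two fixed curves in $X$, so $F|_{X'}$ is bounded by Proposition \ref{spread}.

On Schubert varieties the Chern character of a bounded bundle is $\sum e^{\mu_j}$, for any system of weights. By (\ref{ring}), $H^*(X',\Q)/(\alpha)=\Q[h]$, and the image of $c_1(L_\mu)$ is a fixed positive multiple of $(\deg\mu)h$. Comparing Chern characters, we see that the weights of $F|_{X'}$ have degree $\leq0$. So we may assume $X=X'$.

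By Proposition \ref{est} b), c) and Proposition \ref{spread}, there is a constant $C$ such that $h^0(X_w,g^*F)\leq C$ for all $g$ and for a cofinal set of $w$. The zero set $Z$ of $s$ is admissible. By Corollary \ref{contain} the set
$$Z(w)=\{gx_0:\ gX_w\subset Z\}$$
is non-empty. Locally, $s$ defines a section of the degree zero term of a minimal complex computing $H^*(X_w,g^*F)$, and $Z(w)$ is its zero set. So $Z(w)$ has codimension at most $C$.

By Lemma \ref{meet}, $gX_w\subset Z$ for some $g\in BvB$ with $\ell(v)\leq C$. Given $u$, for large $w$ all such $g$ satisfy $X_u\subset gX_w$. Hence $Z=X$, a contradiction.
\end{proof}

\begin{thm}\label{aff}
Let $G$ be of affine type. Every bounded bundle $E$ of rank greater than one on $X$ has a proper non-zero subbundle.
\end{thm}

\begin{proof}
Let $\lambda_1,...,\lambda_r$ be a system of weights of $E$.

Suppose first that their degrees are not all equal. Let $k<r$ be the number of weights of maximal degree, let $\zeta$ be their sum, and put $F=\wedge^kE\ot L_{-\zeta}$. One weight of $F$ is $0$, and the others have negative degree. By Proposition \ref{est} b), $H^0(X_w,F_0)=\C$ and $H^1(X_w,F_0)=0$ for large $w$. So every bundle near $F_0|_{X_w}$ has a one-dimensional space of sections, which injects into the fiber at $x_0$. By Proposition \ref{spread} the same holds for all $g^*F|_{X_w}$. Passing to the limit, we obtain a nowhere vanishing section $s$ of $F$.

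The Pl\"ucker relations for $s$ form a section of $M\ot L_{-2\zeta}$, where $M$ is the complement of the Cartan component in $S^2(\wedge^kE)$. All weights of this bundle have negative degree. By Propositions \ref{est} b) and \ref{spread} it has no non-zero sections. So $s$ is everywhere decomposable, and it defines a subbundle of rank $k$.

Now suppose that all $\lambda_j$ have the same degree. Fix $i$ and $k$, and let $\ff:V^0\to V^1$ be the map of Lemma \ref{dirim} for $E\ot L_{k\omega_i}$, constructed with large $N$. Take a translate of a Schubert variety which is a union of $i$-lines and on which $E$ is filtered by the $L_{\lambda_j}$. There $V^0$ and $V^1$ are filtered by line bundles with weights in the sets $\lambda_j+k\omega_i+\Z\alpha_i$. These weights all have the same degree. By Lemma \ref{nozero}, each $\wedge^m\ff$ is either zero or nowhere zero, so $\ff$ has constant rank.

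Thus the splitting type of $E$ is the same on all $i$-lines. If $d_1>d_r$ for some $i$, the summands $\OO(d_1)$ form a proper subbundle. Otherwise a twist of $E$ is trivial on all lines, and hence trivial.
\end{proof}

\section{The case of a general parabolic subgroup}\label{sP}

\noindent{\em Proof of Theorem \ref{main}.}
Subbundles and quotients of bounded bundles are bounded. By Theorems \ref{indef} and \ref{aff} and induction on the rank, every bounded bundle on $X$ is an iterated extension of line bundles. This is a) $\Rightarrow$ c) for $P=B$.

Let $p:X\to G/P$ be the projection, and let $\alpha_j$, $j\in I_P$, be the simple roots of the Levi factor. Let $c_P$ be the average of $c$ over the Weyl group of this factor, and put $\deg_P\lambda=\la\lambda,c_P\ra$. Then $\deg_P\alpha_i\leq0$ for all $i$, with equality for $i\in I_P$. Moreover $c_P-c$ is a non-negative combination of simple coroots, so non-zero dominant weights have positive $\deg_P$. Lemma \ref{bwb} now gives two facts.

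(1) $H^1(X,L_\mu)=0$ if $\deg_P\mu<0$.

(2) If a bundle on $X$ is filtered by line bundles with $\deg_P\leq0$, its non-zero sections vanish nowhere. If the bundle and the filtration are homogeneous, its sections are invariant under the root subgroups $SL_2$.

Indeed, in (2) only the trivial quotients have non-zero sections, and these are constant.

Let $E$ satisfy a). Then $p^*E$ is bounded, so it is filtered by line bundles. By (1) we can reorder the filtration so that it begins with a subbundle $L_\lambda$ for which $\deg_P\lambda$ is maximal. As $p^*E$ is trivial on the fibers of $p$, the weight $-\lambda$ is dominant for the Levi factor. By the Borel--Weil theorem, $\mathcal V=(p_*L_{-\lambda})^*$ is an irreducible homogeneous bundle. The inclusion of $L_\lambda$ gives a non-zero map $\psi:\mathcal V\to E$. All weights of $\mathcal V$ have the same $\deg_P$ as $\lambda$. Applying (2) to the exterior powers of $\psi$, we see that $\psi$ has constant rank $m$.

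The determinant of the image of $\psi$ embeds into $\wedge^mE$, so its $\deg_P$ is at most $m\deg_P\lambda$. Therefore the kernel $K$, of rank $k$, satisfies $\deg_P\det K\geq k\deg_P\lambda$. By (2), the section of $\wedge^k\mathcal V\ot(\det K)^{-1}$ which defines $K$ is invariant. Hence the fiber of $K$ at the base point is stable under the Levi factor, and $K=0$. So $\mathcal V$ is a subbundle of $E$, and c) follows by induction on the rank.

Assume c), and twist by a sufficiently ample line bundle. Each quotient becomes $p_*L_\lambda$ with $\lambda$ dominant. By (S3) it is globally generated and has no $H^1$. This gives b). Finally, b) bounds $d_{\rk E}(E|_l)$ from below, while the degree of $E|_l$ takes finitely many values. This gives a). \qed

\medskip
\noindent{\em Proof of Corollary \ref{split}.}
All quotients in c) are line bundles, so it suffices to show that $H^1(X,L_\mu)=0$ when $\la\mu,\alpha_j^\vee\ra=0$ for all $j\in I_P$. Otherwise $\mu=s_i\cdot\lambda$ with $\lambda$ dominant, and $i$ is the unique index outside $I_P$. Then $\la\mu,\alpha_j^\vee\ra>0$ for any $j$ adjacent to $i$, a contradiction. \qed

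\medskip
Here is an example which is not homogeneous. Let $\lambda\neq0$ be dominant. By Lemma \ref{bwb} and its proof, a non-zero vector of $V(\lambda)^*$ defines a non-split extension
$$0\to L_{s_i\cdot\lambda}\to E\to\OO_X\to0.$$
There is no non-zero map $L_{s_i\cdot\lambda}\to\OO_X$. So if $E$ were isomorphic to all its translates, this vector would span an invariant line in $V(\lambda)^*$. No such line exists.

\section{Conclusion}\label{sC}

Theorem \ref{main} shows that, for bounded bundles on Kac--Moody flag ind-varieties, the Kac--Moody analog of the question of Donin and Penkov has a positive answer after passing to an associated graded bundle. On $G/B$, Lemma \ref{bwb} also lists the possible extensions between two line bundles.

One question remains: is every finite rank vector bundle on $G/P$ bounded? On $\PP^\infty$, any two lines through a point lie in a plane, and estimates on ruled surfaces as in \cite{T} and \cite{DP} give the bound. In $G/B$, arbitrarily long chains of such surfaces are needed to join two lines, and the estimates are not uniform.

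A proof would have to use the indecomposability of the Cartan matrix. Indeed, the affine grassmannian $Gr$ of $SL_2$ parametrizes rank two bundles on $\PP^1$ with trivial determinant, trivialized away from a point. The universal bundle on $\PP^1\times Gr$ has the splitting type $(k,-k)$ on some line, for every $k$.

\end{document}
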